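\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\newcommand{\Prism}{{\mathbf{\Delta}}}
\newcommand{\bA}{\mathbb A}\newcommand{\bF}{\mathbb F}\newcommand{\bG}{\mathbb G}
\newcommand{\bW}{\mathbb W}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\fS}{\mathfrak S}
\newcommand{\MF}{\mathscr{MF}}\newcommand{\DMF}{\mathscr{DMF}^{\mathrm{big}}}
\newcommand{\pcris}{\mathfrak p_{\mathrm{cris}}}
\newcommand{\pdR}{\mathfrak p_{\overline{\mathrm{dR}}}}
\newcommand{\Maz}{\mathrm{Maz}}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Rees}{Rees}
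\DeclareMathOperator{\Win}{Win}\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem*{theo}{Theorem}
\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[pr]{Definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$F$-gauges and Fontaine--Laffaille modules via windows]
{Prismatic $F$-gauges and Fontaine--Laffaille modules via windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terentiuk, Vologodsky and Xu proved that prismatic $F$-gauges over $W(k)$ with Hodge--Tate weights in $[0,p-2]$ are equivalent to derived Fontaine--Laffaille modules. We give a short proof, for unbounded complexes and all primes $p$. After descent and reduction modulo $p$, both categories become categories of windows over the same truncated ring.
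\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fontaine--Laffaille theory}
Throughout, $k$ is a perfect field of characteristic $p$, $W=W(k)$, and $F$ is the Frobenius of $W$. We use the derived version of Fontaine--Laffaille modules \cite{FL} introduced in \cite{TVX}.

Let $v_-$ be a variable of degree $-1$ and let $\bA^1_-=\Spf W[v_-]$. An object of $\cD_{qc}(\bA^1_-/\bG_m)$ is a graded complex $\cM=\bigoplus\cM^i$ of $W[v_-]$-modules with $p$-complete components. It has \emph{weights in $[0,n]$} if $v_-:\cM^i\to\cM^{i-1}$ is an isomorphism for $i\le0$ and $\cM^i=0$ for $i>n$. The $\infty$-category $\DMF_{[0,n]}(W)$ consists of such $\cM$ together with an isomorphism of derived fibres
\[
\varphi:F^*(\cM_{v_-=p})\iso\cM_{v_-=1}.
\]
Taking finitely generated graded modules and underived fibres instead, one gets the classical category $\MF_{[0,n]}(W)$.

\subsection{Prismatic $F$-gauges}
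Drinfeld \cite{Dr} and Bhatt--Lurie \cite{Bh} attach to $W$ a stack $W^\cN$ with two open embeddings $j_\pm:W^\Prism\to W^\cN$. Gluing their images gives the syntomification $W^{syn}$. Thus the category of \emph{$F$-gauges} is
\[
\cD_{qc}(W^{syn})=\Eq\big(j_+^*,j_-^*:\cD_{qc}(W^\cN)\rightrightarrows\cD_{qc}(W^\Prism)\big).
\]
There is a de Rham map $\pdR:\bA^1_-/\bG_m\to W^\cN$ and a crystalline map
\[
\pcris:k^\cN=\Spf\big(W[v_-,v_+]/(v_-v_+-p)\big)/\bG_m\longrightarrow W^\cN .
\]
A complex $\cF$ on $W^\cN$ or $W^{syn}$ has \emph{Hodge--Tate weights in $[0,n]$} if the graded module $M=\pcris^*\cF$ satisfies
\begin{equation}\label{eq:weights}
v_-:M^i\iso M^{i-1}\ \text{ for } i\le0,\qquad v_+:M^i\iso M^{i+1}\ \text{ for } i\ge n.
\end{equation}

\subsection{Main results}
We reprove the main theorem of Terentiuk, Vologodsky and Xu \cite[Theorem 3]{TVX}.

\begin{theo}
The functor $\pdR^*$ lifts to a functor
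\[
\Phi:\cD_{qc,[0,p-1]}(W^{syn})\to\DMF_{[0,p-1]}(W)
\]
which restricts to equivalences
\begin{align*}
\cD_{qc,[0,p-2]}(W^{syn})&\iso\DMF_{[0,p-2]}(W),\\
\Perf_{[0,p-2]}(W^{syn})&\iso\cD^b(\MF_{[0,p-2]}(W)),\\
\Coh_{[0,p-2]}(W^{syn})&\iso\MF_{[0,p-2]}(W).
\end{align*}
\end{theo}

We also show that $\Phi$ is isomorphic to their functor $\Phi_\Maz$ (Proposition \ref{pr:Maz}). No result of \cite{TVX} is used. The prismatic input consists of the foundational facts (I)--(IV) in \S\ref{ss:syn}, none of which involves a bound on weights.

The argument draws on the following earlier work.

Firstly, comparing Breuil--Kisin modules with Breuil modules through a common quotient in characteristic $p$ goes back to Breuil \cite{Br} and Caruso--Liu \cite[Theorem 2.2.1]{CL}. The closest precedent for our strategy is the work of W\"urthen \cite{Wu}. He relates prismatic $F$-crystals of small height to Fontaine--Laffaille theory by comparing divided Frobenius modules over $A_{\inf}$ and $A_{\mathrm{cris}}$. For $p>2$, Imai, Kato and Youcis \cite{IKY} prove the equivalence for vector bundles over any smooth base. These results concern modules rather than complexes.

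Secondly, frames, windows, and their invariance under quotients with nilpotent divided Frobenius are due to Zink \cite{Zi} and Lau \cite{La1,La2}. Gardner--Madapusi \cite{GM} and Madapusi--Mondal \cite{MM} apply derived forms of this principle to perfect $F$-gauges. Our Proposition \ref{pr:lift} is a version for unbounded complexes. The formal manipulation of equalizers that ends its proof also appears in \cite[\S5]{TVX}. Further work of Madapusi and Mondal on Fontaine--Laffaille theory is announced in \cite{Sa}; we have not seen it.

Lastly, the agreement of the Nygaard and Hodge filtrations in degrees below $p$ is known from \cite[Proposition 5.5.12]{BL} and \cite{LL}. Hauck \cite{Ha} extends it to perfect coefficients, and \cite[Theorem F]{AMMN} compares the two resulting versions of syntomic cohomology. We prove the case we need in Theorem \ref{th:gamma}.

\subsection{Overview of the proof}
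Let $S$ run through the \v Cech nerve of $W\to W[p^{1/p^\infty}]^\wedge$. By descent, an $F$-gauge is a compatible system of windows over the prisms $\Prism_S$. Likewise, a Fontaine--Laffaille module is a compatible system of windows over the divided power envelopes $D_S=A_{\mathrm{cris}}(S)$. We define $\Phi$ as base change along a homomorphism $\gamma:\Prism_S\to D_S$. It then suffices to treat one $S$ at a time, modulo $p$, where we have the diagram
\[
\Prism_S/p\longrightarrow\Prism_S/(p,\Fil^p)=D_S/(p,\Fil^p)\longleftarrow D_S/p.
\]
In weights $[0,n]$, a graded module over a Rees algebra is a module over a ring of $(n+1)\times(n+1)$ matrices. From this we deduce in a few lines that windows do not change when we divide by an ideal in $\Fil^n$ killed by the divided Frobenii. For $n\le p-2$ this applies directly to the right arrow, and to the left arrow one power of the Hodge--Tate ideal at a time.

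This one observation replaces the geometry of the reduced locus $W^{syn}_{red}$, the computations with the Weyl algebra and the Sen operator, the obstruction theory for unbounded complexes, and the comparison of the Mazur and Deligne--Illusie functors in \cite{TVX}. Drinfeld's description of $k^\cN\times_{W^\cN}\bA^1_-/\bG_m$ is not needed either.

\subsection{Notations}
Derived categories are unbounded stable $\infty$-categories, and ``complete'' means derived complete. For an algebra $\Lambda$ over an adic ring, $\widehat\cD(\Lambda)$ is the category of complete complexes of right $\Lambda$-modules. Base change is derived and completed. For a complex $M$, we write $M/a$ for the cone of $a$. Divided powers are denoted by $a^{[r]}$, and $\bW$ is the Witt ring scheme.

\section{Preliminaries}

\subsection{Quasi-coherent sheaves on Rees stacks}
A \emph{filtered ring} is a commutative ring $A$, with a finitely generated ideal of definition containing $p$, and with a decreasing multiplicative filtration by complete ideals $\Fil^iA$ such that $\Fil^iA=A$ for $i\le0$. The filtration is \emph{trivial} if $\Fil^1A=0$. Set
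\[
\Rees(A)=\bigoplus_{i\in\bZ}\Fil^iA\cdot v_-^{-i},\qquad\cR(A)=\Spf\Rees(A)/\bG_m .
\]
For all the filtered rings below, $\cD_{qc}(\cR(A))$ is the category of graded complexes of $\Rees(A)$-modules with complete components. Let $\cO(-i)$ be the free module on a generator of degree $i$. Then
\[
\RHom(\cO(-i),M)=M^i,\qquad\RHom(\cO(-i),\cO(-j))=\Fil^{i-j}A.
\]

\begin{df}
Let $\cP_n(A)$ be the additive category of finite sums of $\cO,\cO(-1),\dots,\cO(-n)$. Let $\cG_n(A)\subset\cD_{qc}(\cR(A))$ be the subcategory it generates under colimits and shifts.
\end{df}

The endomorphism ring $\Lambda_A$ of $\bigoplus_{i=0}^n\cO(-i)$ is the subring of $\Mat_{n+1}(A)$ whose $(j,i)$ entries lie in $\Fil^{i-j}A$. We have an equivalence
\begin{equation}\label{eq:Morita}
\cG_n(A)\iso\widehat\cD(\Lambda_A),\qquad M\mapsto M^0\oplus\dots\oplus M^n .
\end{equation}
Indeed, before completion this is Morita theory for the compact objects $\cO(-i)$, and the functor commutes with completion.

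In particular, a continuous homomorphism $f:A\to A'$ preserving $\Fil^i$ for $i\le n$ induces $f^*:\cG_n(A)\to\cG_n(A')$. If $f$ preserves the whole filtration, this is pullback along $\cR(A')\to\cR(A)$.

\begin{lm}\label{lm:Gn}
Let $M\in\cD_{qc}(\cR(A))$.
\begin{enumerate}
\item Suppose that $\Fil^iA=\xi^iA$ for $i\ge0$, where $\xi$ is a nonzerodivisor, so that $\Rees(A)=A[v_-,v_+]/(v_-v_+-\xi)$. Then $M\in\cG_n(A)$ if and only if \eqref{eq:weights} holds.
\item Suppose that the filtration is trivial. Then $M\in\cG_n(A)$ if and only if $v_-:M^i\iso M^{i-1}$ for $i\le0$ and $M^i=0$ for $i>n$.
\end{enumerate}
\end{lm}

\begin{proof}
The conditions hold for the generators and are stable under colimits and shifts. Conversely, suppose that $M$ satisfies them. The right adjoint of the inclusion of $\cG_n(A)$ gives a map $M'\to M$, with $M'\in\cG_n(A)$, which is an isomorphism in degrees $0,\dots,n$. Its cone satisfies the conditions and vanishes in these degrees, so it is zero.
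\end{proof}

\subsection{Fontaine--Laffaille modules}
Let $\cT\subset\DMF_{[0,n]}(W)$ be the full subcategory where $\cM$ is perfect, that is, has bounded finitely generated cohomology. The next statement is a variant of one in \cite[\S2.2]{TVX}. The length count in its proof is classical \cite[\S1]{FL}.

\begin{pr}\label{pr:FL}
The truncations of $\cM$ define a bounded $t$-structure on $\cT$ with heart $\MF_{[0,n]}(W)$, and $\cD^b(\MF_{[0,n]}(W))\iso\cT$.
\end{pr}

\begin{proof}
If $\cM$ has weights in $[0,n]$, then $\cM_{v_-=1}=\cM^0$, and $\cM_{v_-=p}$ is the cone of
\[
\partial=v_--p:\ \cM^1\oplus\dots\oplus\cM^n\longrightarrow\cM^0\oplus\dots\oplus\cM^n .
\]
We claim that $\partial$ is injective for $\cM\in\MF_{[0,n]}(W)$. If $\cM$ is killed by a power of $p$, then $\varphi$ shows that $\operatorname{coker}\partial$ has the same length as $\cM^0$, so $\ker\partial$ has length zero. In general, apply this to $\cM/p^r\cM$ and take the inverse limit.

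So the derived fibres of $\cM$ are in degree $0$, and $\cM$ is an object of $\cT$. Mapping complexes in $\cT$ are given by
\begin{equation}\label{eq:Hom}
\RHom_\cT(\cM,\cM')=\Fib\big(\RHom(\cM,\cM')\to\RHom_W(F^*\cM_{v_-=p},\cM'^{\,0})\big).
\end{equation}
Hence $\MF_{[0,n]}(W)$ is a full subcategory of $\cT$ with no negative Ext groups.

Let $\cM\in\cT$ have cohomology in degrees $\le0$. By right exactness of the fibres, $(H^0\cM,H^0\varphi)$ lies in $\MF_{[0,n]}(W)$. The map $\cM\to H^0\cM$ lifts to $\cT$, because compatibility with $\varphi$ can be checked on $H^0$ when the target is in degree $0$. By induction, every object of $\cT$ is a successive extension of its shifted cohomology modules, in their natural order. This gives the $t$-structure.

By the criterion of \cite[Proposition 3.1.16]{BBD}, it remains to show that, for $\cM,\cM'$ in the heart and $i\ge2$, every class in $\Hom_\cT(\cM,\cM'[i])$ is killed by an epimorphism onto $\cM$. Choose a surjection of graded modules $\cQ\to\cM$, where $\cQ$ is a finite sum of modules $\cO(-j)$ with $0\le j\le n$. We get two surjections
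\[
F^*\cQ_{v_-=p}\twoheadrightarrow F^*\cM_{v_-=p}\iso\cM^0\twoheadleftarrow\cQ^0
\]
from free $W$-modules of the same rank. Each is the sum of a projective cover and a zero map, so they differ by an isomorphism $F^*\cQ_{v_-=p}\iso\cQ^0$. This makes $\cQ\to\cM$ an epimorphism in the heart. Finally, $\Hom_\cT(\cQ,\cM'[i])=0$ for $i\ge2$ by \eqref{eq:Hom}.
\end{proof}

\subsection{Syntomification via descent}\label{ss:syn}
Recall from \cite[\S5.3]{Bh} that a point of $W^\cN$ over a $p$-nilpotent $W$-algebra $R$ is a filtered Cartier--Witt divisor $E\to\bW_R$. For a $p$-complete $W$-algebra $S$, a lift of this point to $S^\cN$ is a $W$-algebra map $S\to\Cone(E\to\bW_R)(R)$. The map $\pdR$ is a section of the Rees map $W^\cN\to\bA^1_-/\bG_m$. It sends $v_-:L\to R$ to the divisor $(v_-^\sharp,V):\mathbf V(L)^\sharp\oplus F_*\bW\to\bW$, whose cone is
\begin{equation}\label{eq:cone}
\Cone\big(v_-:\mathbf V(L)^\sharp\to\bG_a\big).
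\end{equation}
For $v_-=1$ this point lies in the image of $j_-$, and \eqref{eq:cone} is identified with $\bW/p$ by $F:\bG_a=\bW/V\bW\to\bW/p$.

For $m\ge0$, put
\[
P_m=W[x_0^{1/p^\infty},\dots,x_m^{1/p^\infty}],\qquad\xi_j=p-x_j,\qquad S_m=\big(P_m/(\xi_0,\dots,\xi_m)\big)^\wedge_p .
\]
The ring $P_m$ has a bijective Frobenius lift $\varphi$ with $\varphi(x_j^\alpha)=x_j^{p\alpha}$. The ring $S_0$ is perfectoid, and $S_\bullet$ and $S_\bullet/p$ are the \v Cech nerves of the quasisyntomic covers $W\to S_0$ and $k\to S_0/p$. All their terms are quasiregular semiperfectoid. For such a ring $S$, let $(\Prism_S,I)$ be its initial prism, with the $(p,I)$-adic topology and the Nygaard filtration $\Fil^i\Prism_S=\varphi^{-1}(I^i)$.

We use the following facts.

\begin{enumerate}
\item[(I)] \emph{The Rees description} \cite[Theorem 5.5.10, Corollary 5.5.11]{Bh}. Functorially in quasiregular semiperfectoid $S$, we have $S^\Prism=\Spf\Prism_S$, and $S^\cN=\cR(\Prism_S)$ over $\bA^1_-/\bG_m$. The map $j_-$ is the locus $v_-\ne0$, and $j_+$ is given by $\varphi:\Rees(\Prism_S)\to\bigoplus_{i\in\bZ}I^i$.

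\item[(II)] \emph{Descent} \cite[Remark 5.5.18]{Bh}, \cite[Proposition 3.31]{Mo}. We have $\cD_{qc}(W^\cN)=\lim\cD_{qc}(S_\bullet^\cN)$ and $\cD_{qc}(k^\cN)=\lim\cD_{qc}((S_\bullet/p)^\cN)$. The same holds with $\Prism$ in place of $\cN$.

\item[(III)] \emph{The Breuil--Kisin chart} \cite[Proposition 5.5.8, Remark 5.5.19]{Bh}, \cite[\S\S3.1--3.2]{Ph}. Give $\fS=W[[x_0]]$ the $(p,x_0)$-adic topology and the $\xi_0$-adic filtration. The map $S_0^\cN\to W^\cN$ factors, via $\fS\to\Prism_{S_0}$, through a flat cover $\rho:\cR(\fS)\to W^\cN$. The restriction of $\rho$ to $x_0=0$ is $\pcris$. An $F$-gauge $\cF$ is perfect if and only if $\rho^*\cF$ has bounded finitely generated cohomology over the regular ring $\Rees(\fS)$. The category $\Coh(W^{syn})$ is the heart of the $t$-structure on $\Perf(W^{syn})$ for which $\rho^*$ is $t$-exact.

\item[(IV)] \emph{The prisms} \cite[Corollary 2.39, Proposition 3.13, \S7, Theorem 12.2]{BS}. Let $S=S_m$, $P=P_m$ and $d=\varphi(\xi_0)$. Then
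\[
\Prism_S=P\Big\{\frac{\varphi(\xi_1)}d,\dots,\frac{\varphi(\xi_m)}d\Big\}^\wedge_{(p,d)},\qquad I=(d),
\]
and the structure map $S\to\Prism_S/I$ is induced by $\varphi$. The sequence $(p,d)$ is regular in $\Prism_S$, and $\gr^0\Prism_S=S$ as $P$-algebras. The $S$-module $\gr^i\Prism_S$ is a successive extension of the modules $\Gamma^j_S(S^{\oplus m})$, $0\le j\le i$, so it is free of rank $\binom{m+i}i$. With the same normalization, $\Prism_{S/p}$ is the $p$-completed divided power envelope of $(x_0,\dots,x_m)\subset P$.
\end{enumerate}

\subsection{Hodge--Tate weights}

\begin{lm}\label{lm:weights}
An object $\cF\in\cD_{qc}(W^\cN)$ has Hodge--Tate weights in $[0,n]$ if and only if its pullback to $S_0^\cN$ lies in $\cG_n(\Prism_{S_0})$.
\end{lm}

\begin{proof}
For the ``if'' part, pull back along $S_0\to k$ and use Lemma \ref{lm:Gn}. Conversely, let $M=\rho^*\cF$. The cones of the maps in \eqref{eq:weights} for $M$ are $x_0$-complete. They vanish modulo $x_0$, since $M/x_0=\pcris^*\cF$. Hence they vanish, so $M\in\cG_n(\fS)$. Now base change to $\Prism_{S_0}$.
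\end{proof}

\section{The homomorphism $\Prism_S\to D_S$}

\subsection{The divided power envelope}\label{ss:D}
Fix $S=S_m$ and $P=P_m$. Let $D=D_S$ be the $p$-completed divided power envelope of $(\xi_0,\dots,\xi_m)\subset P$, with its divided power filtration. It is topologically free over $W$ on the monomials
\begin{equation}\label{eq:basis}
x^\alpha\xi^{[r]},\qquad\alpha\in(\bZ[1/p]\cap[0,1))^{m+1},\quad r\in\bZ_{\ge0}^{m+1},
\end{equation}
and those with $|r|\ge i$ form a topological basis of $\Fil^iD$. So $\gr^iD$ is free over $S$, of rank $\binom{m+i}i$, on the $\xi^{[r]}$ with $|r|=i$. The basis also shows that $\cR(D_{S_\bullet})$ is the \v Cech nerve of a flat cover of $\bA^1_-/\bG_m$.

Since $p$ has divided powers, $D$ is also the envelope of $(x_0,\dots,x_m)$. Thus $D=\Prism_{S/p}$ as rings with Frobenius, although the filtrations differ. The element $x_j^{[p]}$ is nilpotent modulo $p$, so $\varphi(\xi_j)=p-p!\,x_j^{[p]}$ is $p$ times a unit of $D$. As $\operatorname{ord}_p(p^r/r!)\ge\min(r,p-1)$ for all $r\ge0$, it follows that
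\begin{equation}\label{eq:div}
\varphi(\Fil^iD)\subset p^{\min(i,p-1)}D\qquad(i\ge0).
\end{equation}

\subsection{Comparison of the filtrations}

\begin{Th}\label{th:gamma}
There is a unique continuous $P$-algebra homomorphism $\gamma:\Prism_S\to D$. It has the following properties.
\begin{enumerate}
\item It is filtered, and the induced map $\cR(D)\to S^\cN$ lies over $\pdR$, compatibly with the cosimplicial structure of $S_\bullet$.
\item It commutes with $\varphi$, and $\gamma(I)D=pD$.
\item It induces isomorphisms $\Prism_S/\Fil^i\iso D/\Fil^i$ for $i\le p$.
\end{enumerate}
\end{Th}

\begin{proof}
An $R$-point of $\cR(D)$ over $v_-:L\to R$ is a multiplicative system of maps $h_i:\Fil^iD\to L^{\otimes i}$. For $a\in\Fil^1D$, the sequence $(h_r(a^{[r]}))_{r\ge0}$ is a point of $\mathbf V(L)^\sharp$. We obtain a map of quasi-ideals
\[
(\Fil^1D\to D)\longrightarrow(\mathbf V(L)^\sharp(R)\to R),
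\]
and hence a $W$-algebra map from $S=D/\Fil^1D$ to the $R$-points of \eqref{eq:cone}. This defines a functorial map $\cR(D)\to S^\cN$ over $\pdR$. By (I), it comes from a continuous filtered homomorphism $\gamma$, which therefore satisfies (1).

To see that $\gamma$ is $P$-linear, take $R=D/p$ and $v_-=1$. The composite $S\to(\bW/p)(R)\to R$ sends the class of $a\in P$ to $a^p=\varphi(a)$. By (I) and (IV), it also sends this class to $\gamma(\varphi(a))$. So $\gamma|_P$ agrees with the structure map $P\to D$ modulo $p$. The two maps are then equal, because $P/p$ is perfect and $D$ is $p$-adically separated.

Let $\Sigma\subset P$ be the multiplicative set generated by $p$ and the $\varphi^s(d)$, $s\ge0$. Each of these generators is $p$ times a unit in $D$. In particular $\gamma(I)D=pD$, and $\Sigma$ consists of nonzerodivisors of $D$. The elements $a\in\Prism_S$ such that $ea=b$ for some $e\in\Sigma$ and $b\in P$ form a $\delta$-subring, which is dense by (IV). For such $a$ we have
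\[
e\,\gamma(a)=b,\qquad\varphi(e)\,\gamma(\varphi(a))=\varphi(b)=\varphi(e)\,\varphi(\gamma(a)).
\]
This proves uniqueness and (2).

Finally, $\gr^i\gamma$ is a map between free $S$-modules of the same finite rank. For $i<p$ it is surjective, since each $\xi^{[r]}$ with $|r|=i$ is a unit multiple of $\xi^r\in\Fil^i\Prism_S$. So it is bijective, and (3) follows.
\end{proof}

\section{Construction of the functor $\cD_{qc,[0,p-1]}(W^{syn})\to\DMF_{[0,p-1]}(W)$}

\subsection{Frames and windows}

\begin{df}
A \emph{frame of level $n$} is a filtered ring $A$ with an invertible $A$-module $L$ and additive maps $\varphi_i:\Fil^iA\to L^{\otimes i}$ for all integers $i\le n$. We require that $\varphi_0$ is a continuous ring endomorphism, and that $\varphi_{i+j}(ab)=\varphi_i(a)\varphi_j(b)$ whenever $i,j,i+j\le n$. A \emph{morphism of frames} is a continuous homomorphism $A\to A'$ preserving $\Fil^i$ for $i\le n$, together with an isomorphism $L\otimes_AA'\iso L'$ compatible with the $\varphi_i$.
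\end{df}

A frame gives two additive functors $\tau,\sigma$ from $\cP_n(A)$ to finite projective $A$-modules. On the objects $\cO(-i)$ and on morphisms $a\in\Fil^{i-j}A$ they are
\[
\tau(\cO(-i))=A,\quad\tau(a)=a;\qquad\sigma(\cO(-i))=L^{\otimes-i},\quad\sigma(a)=\varphi_{i-j}(a).
\]
By \eqref{eq:Morita}, they extend by colimits to functors $\tau^*,\sigma^*:\cG_n(A)\to\widehat\cD(A)$. Note that $\tau^*M=M^0$. The category of \emph{windows} is
\[
\Win_n(A)=\Eq\big(\sigma^*,\tau^*:\cG_n(A)\rightrightarrows\widehat\cD(A)\big).
\]
It is a $\bZ$-linear presentable stable $\infty$-category. It is functorial in the frame, since it is built from a diagram of ordinary additive categories.

We need three examples. In each of them $L$ is an ideal and $\varphi_i$ is the restriction of the Frobenius.
\begin{itemize}
\item The prism $\Prism_S$ with $L=I$. By (I), $\tau^*=j_-^*$ and $\sigma^*=j_+^*$, since these functors preserve colimits and agree on $\cP_n$.
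\item The ring $W$ with the trivial filtration and $L=(p)$. In the same way, $\tau^*\cM=\cM_{v_-=1}$ and $\sigma^*\cM=F^*\cM_{v_-=p}$. So $\Win_n(W)=\DMF_{[0,n]}(W)$ by Lemma \ref{lm:Gn}.
\item The ring $D_S$ with $L=(p)$. By \eqref{eq:div}, this is a frame for $n\le p-1$.
\end{itemize}
For $n\le p-1$, Theorem \ref{th:gamma} gives morphisms of cosimplicial frames $\Prism_{S_\bullet}\xrightarrow\gamma D_{S_\bullet}\leftarrow W$.

\subsection{Construction of the functor}

\begin{pr}\label{pr:descent}
For $n\le p-1$, pullback gives equivalences
\[
\cD_{qc,[0,n]}(W^{syn})\iso\lim\Win_n(\Prism_{S_\bullet}),\qquad\DMF_{[0,n]}(W)\iso\lim\Win_n(D_{S_\bullet}).
\]
\end{pr}

\begin{proof}
Limits commute with equalizers, so the first equivalence follows from (I), (II) and Lemma \ref{lm:weights}.

The second follows from flat descent along $\cR(D_{S_0})\to\bA^1_-/\bG_m$ and $\Spf D_{S_0}\to\Spf W$, once we know that the weight condition descends. Suppose that the pullback of $\cM$ lies in $\cG_n(D_{S_0})$. Then $\cM\widehat\otimes_WS_0\in\cG_n(S_0)$, where $S_0$ has the trivial filtration. Since $W$ is a direct summand of the $W$-module $S_0$, Lemma \ref{lm:Gn} shows that $\cM$ has weights in $[0,n]$.
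\end{proof}

Using Proposition \ref{pr:descent}, we define
\begin{equation}\label{eq:Phi}
\Phi=\lim\gamma^*:\cD_{qc,[0,n]}(W^{syn})\longrightarrow\DMF_{[0,n]}(W)\qquad(n\le p-1).
\end{equation}
These functors are compatible as $n$ varies. By Theorem \ref{th:gamma}(1), the complex underlying $\Phi(\cF)$ is $\pdR^*\cF$.

\subsection{Comparison with $\Phi_\Maz$}
This subsection only identifies the functor. It is not used in \S\ref{sec:equiv}.

We first recall the definition in \cite[\S4]{TVX}. Let $t:k^\cN\to\bA^1_-/\bG_m$ be the Rees map. Any isomorphism $\beta:t^*\pdR^*\iso\pcris^*$ of functors on $\cD_{qc,[0,p-1]}(W^\cN)$ gives a functor $\Phi_\beta$ to $\DMF_{[0,p-1]}(W)$. It sends an $F$-gauge $\cF$ to $\cM=\pdR^*\cF$ with the isomorphism
\[
F^*\cM_{v_-=p}=j_+^*t^*\cM\simeq j_+^*\pcris^*\cF\simeq j_-^*\pcris^*\cF\simeq j_-^*t^*\cM=\cM_{v_-=1}.
\]
Let $W'$ be the ring $W$ filtered by the divided powers $(p)^{[i]}$, and let $a:\cR(W')\to k^\cN$ be the natural map. Since $(p)^{[i]}=(p^i)$ for $i<p$, the functor $a^*$ is fully faithful in weights $[0,p-1]$ by \eqref{eq:Morita}. So an isomorphism $\Psi:\pdR\circ t\circ a\iso\pcris\circ a$ determines a unique $\beta$ with $a^*\beta=\Psi^*$. The functor $\Phi_\Maz$ is $\Phi_\beta$ for a $\Psi$ constructed by Drinfeld.

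\begin{pr}\label{pr:Maz}
There is exactly one such $\Psi$, and $\Phi\simeq\Phi_\Maz$.
\end{pr}

\begin{proof}
By \eqref{eq:div}, we have a commutative diagram of cosimplicial frames of level $p-1$:
\[
\begin{tikzcd}
&W\ar[r]\ar[d]&\Prism_k\ar[d]\\
\Prism_{S_\bullet}\ar[r,"\gamma"]&D_{S_\bullet}\ar[r,"\mathrm{id}"]&\Prism_{S_\bullet/p}.
\end{tikzcd}
\]
By the uniqueness in Theorem \ref{th:gamma}, the bottom composite is induced by $S_\bullet\to S_\bullet/p$. Hence $t^*\pdR^*\cF$ and $\pcris^*\cF$ have the same base change to $\Prism_{S_\bullet/p}$, and (II) gives an isomorphism $\beta$ between them. For an $F$-gauge this is an isomorphism of windows, which means that $\Phi\simeq\Phi_\beta$.

Let $D'_S$ be the ring $D_S$ with the filtration $\sum_j(p)^{[j]}\Fil^{i-j}D_S$. By \eqref{eq:basis}, $\cR(D'_{S_\bullet})$ is the \v Cech nerve of a flat cover of $\cR(W')$. The identity $D_S\to D_S'$ preserves the whole filtration, and we claim that the identity $\Prism_{S/p}\to D_S'$ does too. Indeed, $D_S$ has the topological basis
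\[
e_\alpha=x^\alpha/\textstyle\prod_j\lfloor\alpha_j\rfloor!,\qquad\alpha\in\bZ[1/p]_{\ge0}^{m+1}.
\]
With $w=\sum_j\lfloor\alpha_j\rfloor$, the element $\varphi(e_\alpha)$ is a unit of $\bZ_p$ times $p^we_{p\alpha}$. So $\Fil^i\Prism_{S/p}$ is topologically spanned by the elements $p^{\max(i-w,0)}e_\alpha$. These lie in $\Fil^iD'_S$, because $x_j^{[r]}=(p-\xi_j)^{[r]}\in\Fil^rD'_S$.

The maps from $\cR(D'_S)$ to $S^\cN$ through $\cR(D_S)$ and through $(S/p)^\cN$ are both induced by $\gamma$. Their equality descends to an isomorphism $\Psi$, and $a^*\beta=\Psi^*$ by construction.

For uniqueness, we check as in \cite[\S3.1]{TVX} that the divisor $(v_-^\sharp,V):E=\bG_a^\sharp\oplus F_*\bW\to\bW$ over $\Spf\Rees(W')$ has no nontrivial automorphism. The ring $C=\cO(E)$ has no $p$-torsion, hence no $v_-$-torsion, and $\bG_a^\sharp(C)\subset C$. If $(y,z)\in E(C)$ maps to zero, the first Witt coordinate gives $y=0$, and then $z=0$. So $E(C)\to\bW(C)$ is injective, and every automorphism of $E$ over $\bW$ fixes the universal point.
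\end{proof}

\section{The equivalence $\cD_{qc,[0,p-2]}(W^{syn})\to\DMF_{[0,p-2]}(W)$}\label{sec:equiv}

\subsection{The main result}

\begin{Th}\label{th:main}
Let $0\le n\le p-2$. The functor \eqref{eq:Phi} is an equivalence. It identifies $\Perf_{[0,n]}(W^{syn})$ with $\cD^b(\MF_{[0,n]}(W))$, and $\Coh_{[0,n]}(W^{syn})$ with $\MF_{[0,n]}(W)$.
\end{Th}

The proof has four steps.

\emph{Step 1:} windows lift uniquely along a quotient whose kernel is killed by the $\varphi_i$.

\emph{Step 2:} for each $S=S_m$, the functor $\Win_n(\Prism_S/p)\to\Win_n(D_S/p)$ is an equivalence.

\emph{Step 3:} the same holds before reduction modulo $p$.

\emph{Step 4:} $\Phi^{-1}$ preserves finiteness and cohomological amplitude.

\subsection{Proof of the Main Theorem}

\subsubsection{Step 1}
Let $A$ be a frame of level $n$ and let $K\subset\Fil^nA$ be an ideal with $\varphi_i(K)\subset KL^{\otimes i}$ for all $i\le n$. If $K$ is open, then $A/K$ with the image filtration is a frame with the discrete topology.

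\begin{pr}\label{pr:lift}
Let $A$ be a frame of level $n$ with the discrete topology. Let $K\subset\Fil^nA$ be an ideal with $\varphi_i(K)=0$ for all $i\le n$. Then $q:A\to A/K$ induces an equivalence $\Win_n(A)\iso\Win_n(A/K)$.
\end{pr}

\begin{proof}
We first show that the colimit-preserving functor
\begin{equation}\label{eq:patch}
U=(q^*,\tau^*):\cG_n(A)\longrightarrow\cG_n(A/K)\times_{\cD(A/K)}\cD(A)
\end{equation}
is an equivalence. An object of the target is a triple $X=(N,\,E,\,q^*E\simeq N^0)$. For $0\le i\le n$ we have
\[
\RHom(U\cO(-i),X)=N^i\times_{N^0}E.
\]
This formula has three consequences.
\begin{itemize}
\item The objects $U\cO(-i)$ are compact, because the right side commutes with colimits.
\item They generate. If the right side vanishes for all $i$, then $i=0$ gives $E=0$. Hence $N^0=0$, and then all $N^i=0$.
\item The functor $U$ is fully faithful on them. For $X=U\cO(-j)$, the right side is $(\Fil^{i-j}A/K)\times_{A/K}A=\Fil^{i-j}A$.
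\end{itemize}
So $U$ carries a set of compact generators fully faithfully onto a set of compact generators, and it is an equivalence.

Since the $\varphi_i$ kill $K$, the additive functor $\sigma$ factors through $\cP_n(A/K)$. Extending by colimits gives $s^*:\cG_n(A/K)\to\cD(A)$ with
\[
\sigma_A^*=s^*q^*,\qquad\sigma_{A/K}^*=q^*s^*,
\]
and these identities induce the given isomorphism $q^*\sigma_A^*\simeq\sigma_{A/K}^*q^*$. By \eqref{eq:patch}, $\Win_n(A)$ is therefore the category of quadruples
\[
(N,\ E,\ q^*E\simeq N^0,\ s^*N\simeq E).
\]
The last isomorphism eliminates $E$. What remains is the category of pairs $(N,\ q^*s^*N\simeq N^0)$, which is $\Win_n(A/K)$.
\end{proof}

\subsubsection{Step 2}
Fix $S=S_m$. The rings $\Prism_S$ and $D_S$ and their graded pieces have no $p$-torsion. So $A=\Prism_S/p$ and $B=D_S/p$ are frames, with filtrations $\Fil^i/p$. By Theorem \ref{th:gamma}(3), $\gamma$ induces an isomorphism of frames $A/\Fil^pA\iso B/\Fil^pB$. It therefore suffices to show that both functors
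\[
\Win_n(A)\to\Win_n(A/\Fil^pA),\qquad\Win_n(B)\to\Win_n(B/\Fil^pB)
\]
are equivalences. The estimates below also show that these quotient frames exist.

For $B$, \eqref{eq:div} gives $\varphi(\Fil^pD_S)\subset p^{p-1}D_S\subset p\cdot p^iD_S$ for $i\le p-2$. So the $\varphi_i$ kill $\Fil^pB$, and Proposition \ref{pr:lift} applies.

In $A$, the element $d=\xi_0^p$ is a nonzerodivisor lying in $\Fil^pA$. We have $L^{\otimes i}=d^iA$, and $\varphi_i$ is the Frobenius. Consider the descending chain of ideals
\[
K_0=\Fil^pA,\qquad K_r=d^rA\quad(r\ge1).
\]
We have $\varphi(K_0)\subset d^pA$ by the definition of the Nygaard filtration, and $\varphi(K_r)\subset d^{pr}A$ for $r\ge1$. For $i\le p-2$ and $r\ge1$ we have $p\ge1+i$ and $pr\ge r+1+i$. Thus
\[
\varphi_i(K_r)\subset K_{r+1}L^{\otimes i}\qquad(r\ge0,\ i\le n).
\]
By Proposition \ref{pr:lift}, each functor $\Win_n(A/K_{r+1})\to\Win_n(A/K_r)$ is an equivalence.

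It remains to see that $\Win_n(A)=\lim_r\Win_n(A/K_r)$. Since $d$ is a central nonzerodivisor in $A$ and in $\Lambda_A$, we have
\[
\widehat\cD(A)=\lim_r\cD(A/d^r),\qquad\widehat\cD(\Lambda_A)=\lim_r\cD(\Lambda_A/d^r).
\]
The towers $\Lambda_A/d^r$ and $\Lambda_{A/K_r}=\Lambda_A/\Mat_{n+1}(K_r)$ are pro-isomorphic, because
\[
d^r\Lambda_A\subset\Mat_{n+1}(K_r)\subset d^{r-1}\Lambda_A\qquad(r\ge1).
\]
So $\cG_n(A)=\lim_r\cG_n(A/K_r)$, and we conclude by taking equalizers.

\subsubsection{Step 3}
We show that $\gamma^*:\Win_n(\Prism_S)\to\Win_n(D_S)$ is an equivalence.

For a $p$-torsionfree ring $\Lambda$, the category of $\bF_p$-modules in $\widehat\cD(\Lambda)$ is $\widehat\cD(\Lambda/p)$. Passing to $\bF_p$-modules commutes with equalizers. So Step 2 says that $\gamma^*$ is an equivalence on $\bF_p$-modules.

Mapping complexes between windows are $p$-complete, and
\[
\RHom(M,M')/p=\RHom_{\bF_p}(M/p,M'/p).
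\]
Hence $\gamma^*$ is fully faithful. It preserves colimits, so it has a right adjoint $G$. For a window $N$ over $D_S$, the cone $C$ of $\gamma^*GN\to N$ is right orthogonal to the image of $\gamma^*$. This image contains the $\bF_p$-module $C/p$. So $\RHom(C/p,C)=0$, and $p$ is invertible on the $p$-complete complex $\RHom(C,C)$. It follows that $C=0$.

Thus $\gamma^*$ is an equivalence for every $S_m$, and so is $\Phi=\lim\gamma^*$.

\subsubsection{Step 4}
Let $\cF\in\cD_{qc,[0,n]}(W^{syn})$, $\cM=\pdR^*\cF$ and $M=\rho^*\cF$. If $\cF$ is perfect, so is its pullback $\cM$. Conversely, suppose that $\cM$ has finitely generated cohomology concentrated in a finite interval $J$. We claim that the same is true of $M$.

Give $W$ and $S_0$ the trivial filtrations. The filtered maps $\fS\to\Prism_{S_0}\to D_{S_0}\to S_0$ and $\fS\to\fS/\xi_0=W\to S_0$ coincide, and $\Rees(\fS)/v_+=W[v_-]$. Hence
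\begin{equation}\label{eq:chart}
(M/v_+)\widehat\otimes_WS_0\simeq\cM\widehat\otimes_WS_0 .
\end{equation}
Reducing modulo $p$ shows that each $p$-complete complex $(M/v_+)^i$ is perfect over $W$. By faithful flatness of $S_0$, its cohomology lies in degrees $J$.

Since $M$ satisfies \eqref{eq:weights}, we have $(M/v_+)^0=M^0/\xi_0$. The module $H^j(M^0)$ is $\xi_0$-complete, and its quotient by $\xi_0$ embeds in $H^j(M^0/\xi_0)$. By Nakayama's lemma for complete modules, $H^j(M^0)$ is finitely generated over $\fS$ and vanishes for $j\notin J$. The triangles
\[
M^{i-1}\xrightarrow{v_+}M^i\longrightarrow(M/v_+)^i
\]
give the same for $M^1,\dots,M^n$. By \eqref{eq:weights}, the cohomology of $M$ is generated in degrees $0,\dots,n$. This proves the claim.

By (III) and Proposition \ref{pr:FL}, $\Phi$ therefore identifies $\Perf_{[0,n]}(W^{syn})$ with $\cT=\cD^b(\MF_{[0,n]}(W))$. Moreover, $\Phi^{-1}:\cT\to\Perf(W^{syn})$ is $t$-exact, so $\Phi^{-1}(H^j\Phi\cF)=H^j(\cF)$ for perfect $\cF$. Hence $\cF$ is coherent if and only if $\Phi(\cF)\in\MF_{[0,n]}(W)$. This finishes the proof of Theorem \ref{th:main}.\qed

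\begin{rem}
The bound $n\le p-2$, rather than $n\le p-1$, enters only in Step 2. For $n=p-1$, the element $\varphi_{p-1}(\xi_0^{[p]})$ generates $L^{\otimes(p-1)}$, so $B/\Fil^pB$ is not a quotient frame. The bound is sharp: it is shown in \cite[\S5]{TVX} that $\Phi_\Maz$ is not faithful in weights $[0,p-1]$.
\end{rem}

\end{document}
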